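\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Few Polynomial Inequalities for Elementary Semi-Algebraic Sets:\\ Optimal Degrees and a Polynomial-Time Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P=\{x\in\R^d: p_1(x)\ge0,\ldots,p_s(x)\ge0\}$ be non-empty and bounded, and suppose that at most $n<s$ of the polynomials $p_i$ vanish at any point of $P$. Averkov showed that $n+1$ polynomials represent $P$. His construction calls a decision procedure for the reals, and its degrees can be exponential in the bit size of the input even for $d=3$. We give explicit formulas for $n+1$ such polynomials, of degree $O(Dk\log(2k)\log(s\kappa))$. Here $D$ bounds the degrees of the $p_i$, $k=s-n$, and $\kappa$ is a condition number. A straight-line program for them can be written in polynomial time, with $d$ part of the input. For $k\ge2$ and $D\ge 4$ we show that the number $n+1$ is optimal and that, for large $\kappa$, the degree bound is optimal up to an absolute constant. For each fixed $n$ we determine the order of the optimal degree as a function of $s$, $D$ and $\kappa$. We also obtain Averkov's reduction to $n$ polynomials with degrees linear in the bit size.
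\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, Secondary: 14Q20, 41A20, 68W30.

\smallskip
\noindent\emph{Key words and phrases.} Degree bound, elementary symmetric function, rational approximation, semi-algebraic set, straight-line program.

\section{Introduction}

Let $x=(x_1,\ldots,x_d)$ and $p_1,\ldots,p_s\in\R[x]$, and write $p=(p_1,\ldots,p_s)$. The sets
\begin{align*}
P&=(p_1,\ldots,p_s)_{\ge0}:=\{x\in\R^d: p_1(x)\ge0,\ldots,p_s(x)\ge0\},\\
P_0&=(p_1,\ldots,p_s)_{>0}:=\{x\in\R^d: p_1(x)>0,\ldots,p_s(x)>0\}
\end{align*}
are the \emph{elementary closed} and \emph{elementary open semi-algebraic sets represented by} $p$. By the Theorem of Br\"ocker and Scheiderer \cite[\S6.5, \S10.4]{BCR}, $d(d+1)/2$ polynomials suffice to represent $P$, and $d$ suffice for $P_0$. Averkov \cite{A} found a bound that does not involve the dimension. Let $n(p)$ be the largest number of the $p_i$ that vanish together at a point of $P$, and let $X(p)$ be the set of points of $P$ at which this number is attained.

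\begin{theorem}[Averkov 2008]\label{old}
Let $P$ be non-empty and bounded, and let $n:=n(p)<s$. Then one can construct $q_0,\ldots,q_n\in\R[x]$ with
\begin{equation}\label{rep}
P=(q_0,\ldots,q_n)_{\ge0},\qquad P_0=(q_0,\ldots,q_n)_{>0}.
\end{equation}
If $X(p)$ is finite, then $n$ polynomials suffice.
\end{theorem}

Our aim is to find the degrees that such a representation requires, and to construct it efficiently. The degrees turn out to depend on one parameter beyond the format of $p$. Let $1\le n<s$ and $\kappa\ge1$. We call $p$ \emph{$(n,\kappa)$-conditioned} if there is $\delta>0$ such that, at every $x\in P$,
\begin{equation}\label{cond}
\text{all values $p_i(x)$ are at most $\kappa\delta$, and at most $n$ of them are less than $\delta$.}
\end{equation}
If $P$ is bounded and $n(p)\le n$, this holds for some $\kappa$, since the $(n+1)$-th smallest of the values $p_i(x)$ is continuous and positive on the compact set $P$. Throughout we put $k:=s-n$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

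Our main results are as follows.

\begin{theorem}\label{main}
Let $p_1,\ldots,p_s$ have degree at most $D$ and be $(n,\kappa)$-conditioned. Then \eqref{rep} holds for polynomials satisfying
\[
\deg q_0\le 2Dk\log_2(16k)\log_2(s^2\kappa),\qquad \deg q_j\le D(k+1)\quad(1\le j\le n).
\]
They arise by substituting $p/\delta$ into explicit polynomials with rational coefficients that depend only on $s$, $n$ and $\kappa$.
\end{theorem}

\begin{theorem}\label{alg}
Let $p_1,\ldots,p_s\in\Z[x]$ have degree at most $D$, where $D\ge2$, and coefficients of bit size at most $\tau$. Let $P$ be non-empty and bounded, and let $n(p)\le n<s$. There is a polynomial-time algorithm that, given $p$ and $n$, writes a division-free straight-line program over $\mathbb{Q}$ for polynomials of degree at most $k\log(2k)\,\tau D^{O(d)}\log s$ satisfying \eqref{rep}. For fixed $d$ and densely encoded input, $n(p)$ and the coefficients of these polynomials are computable in polynomial time.
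\end{theorem}

\begin{theorem}\label{finite}
Let $p$ be as in Theorem~\ref{alg}, let $n=n(p)<s$, and let $X(p)$ be finite. Then $P=(q_1,\ldots,q_n)_{\ge0}$ and $P_0=(q_1,\ldots,q_n)_{>0}$ for polynomials $q_j\in\R[x]$ of degree at most $\tau(sD)^{\gamma(d)}$, where $\gamma(d)$ depends only on $d$. They are given by explicit formulas in $p$ and $X(p)$.
\end{theorem}

Let $\Delta(s,n,D,\kappa)$ be the least number such that every $(n,\kappa)$-conditioned system of $s$ polynomials of degree at most $D$, in any number of variables, admits \eqref{rep} with all degrees at most $\Delta(s,n,D,\kappa)$.

\begin{theorem}\label{sharp}
Let $n\ge1$, $k=s-n\ge2$, $D\ge4$ and $\kappa\ge400$, and put
\[
\Lambda:=Dk\Bigl(1+\log k\cdot\log\bigl(1+\sqrt{\kappa}/k\bigr)\Bigr).
\]
Then
\[
c\,\Lambda\le\Delta(s,n,D,\kappa)\le C\,n\,\Lambda .
\]
The factor $n$ can be omitted in each of the following cases:
\begin{enumerate}[(a)]
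\item $\kappa\ge s^3$;
\item $n\le s/2$ and $\kappa\ge s^2$;
\item $n\le s/2$ and $\kappa\le s^{2-\eps}$, where now $C$ depends on $\eps>0$.
\end{enumerate}
The lower bound holds even if only $P$ is to be represented, $P$ is bounded with non-empty interior, and $n(p)=n$. Among these sets $P$ there is one that cannot be represented by $n$ polynomials of any degree.
\end{theorem}

Thus the order of $\Delta$ is determined for every fixed $n$. For $\kappa\ge s^3$ it is $Dk\log k\log\kappa$, uniformly in $n$, so Theorem~\ref{main} is then optimal in both the number and the maximal degree of the polynomials. The linear dependence on $\tau$ in Theorems~\ref{alg} and~\ref{finite} is optimal already for $d=3$, and exponential growth in $d$ in Theorem~\ref{alg} cannot be avoided; see Remarks~\ref{three} and~\ref{expd}. We do not determine the exact dependence on $n$ outside the cases (a)--(c), nor the optimal dependence on $s$ when $d$ is fixed.

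Let us compare this with earlier work. Constructions of short representations go back to Bernig \cite{Be} and, for polyhedra, to Gr\"otschel and Henk \cite{GH}, Bosse, Gr\"otschel and Henk \cite{BGH}, and Averkov and Henk \cite{AH}. The proof of Theorem~\ref{old} in \cite{A} represents $P$ locally by the last $n$ elementary symmetric functions of $p$, and adds a polynomial $q_0$ for which $(q_0)_{\ge0}$ is close to $P$. Its parameters are found by repeated calls to a decision procedure for the reals. In Remark~\ref{three} it gives degrees exponential in $\tau$, where ours are linear. Averkov and Br\"ocker \cite{AB} gave a shorter proof for closed sets and showed that $d$ polynomials suffice for every $d$-dimensional polyhedron. They point out that their method gives no degree bounds and does not extend to arbitrary real closed fields. Remark~\ref{three} shows that the statement of Theorem~\ref{old} itself fails over non-Archimedean fields. A similar failure is known for polynomial separation \cite{AAB}. For the separation of general compact basic sets, \cite{KLLMN} gives degrees polynomial in the inverse distance.

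We keep the plan of \cite{A}: $n$ polynomials describe $P$ locally, and one more cuts off the unwanted part. The logarithmic dependence on $\kappa$ comes from rational approximation of the sign function \cite{N}. Its use for merging inequalities is due to Beigel, Reingold and Spielman \cite{BRS}; see also Klivans and Servedio \cite{KS}, who use Chebyshev polynomials as well. That method needs inequalities which hold with a margin, and the inequalities $p_i\ge0$ have none. We therefore apply it to the $k$ roots of the $n$-th derivative of $\prod_i(t-p_i(x))$, which do have a margin on $P$. These roots are familiar from the theory of hyperbolic polynomials \cite{Ga,Re}. For bounded $k$ our lower bound rests on a theorem of Sherstov \cite{Sh}.

Section~\ref{prelim} collects facts from real algebraic geometry. Section~\ref{approx} contains the auxiliary approximation results. The main theorems are proved in Section~\ref{proofs}, where the basic formulas are \eqref{formula} and \eqref{formula2}.

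\section{Preliminaries from real algebraic geometry}\label{prelim}

We use effective quantifier elimination \cite[Theorem~14.16]{BPR} as a source of a priori bounds.

\begin{proposition}\label{QE}
Let $\Phi$ be a prenex first-order formula with $m$ variables in all. Suppose that it involves $s$ integer polynomials of degree at most $D$, where $D\ge2$, and of bit size at most $\tau$. Then $\Phi$ is equivalent to a quantifier-free formula involving at most $(sD)^\gamma$ integer polynomials of degree at most $D^\gamma$ and bit size at most $\tau D^\gamma$, where $\gamma$ depends only on $m$. If $\Phi$ is existential and has one free variable, then $\gamma=O(m)$.
\end{proposition}

If $\Phi$ defines a subset of $\R$, then each boundary point of this subset is a root of a non-zero polynomial in the resulting formula. So there are at most $(sD)^{2\gamma}$ boundary points. By Cauchy's bound, the non-zero ones have modulus between $2^{-\tau D^\gamma-1}$ and $2^{\tau D^\gamma+1}$.

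The next lemma shows that the boundary of a set uses up some of the representing polynomials. Arguments of this type are standard; compare \cite[Proposition~2.1]{GH}.

\begin{lemma}\label{forced}
The following statements hold.
\begin{enumerate}[I.]
\item Let $S$ have non-empty interior. If $S\times[-1,1]=(q_1,\ldots,q_m)_{\ge0}$, then $S$ is represented by $m-1$ of the polynomials $q_j(x,1)$.
\item Let $S=(q_1,\ldots,q_m)_{\ge0}$ with non-zero $q_j\in\R[x,t]$, and let $G\in\R[x]$ take a negative value. Suppose that the boundary of $S$ contains the graph of $\sqrt G$ over a non-empty open set on which $G>0$. Then $t^2-G$ is irreducible and divides some $q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $q$ of the non-zero $q_j$ vanishes on the boundary of the represented set. In Part~I, $q(x,1)$ therefore vanishes on $S$. Hence some $q_j(x,1)$ is the zero polynomial and can be dropped.

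In Part~II, write $q\equiv A+Bt$ modulo $t^2-G$, with $A,B\in\R[x]$. Then $A^2=B^2G$ on an open set, hence identically. Since $G<0$ on some open set, $A=B=0$. Finally, $t^2-G$ is irreducible because $G$ is not a square.
\end{proof}

\section{Approximation results}\label{approx}

We begin with the scaled Newton iteration for the sign function. That good rational approximations of this function can be obtained by composition is well known; see \cite{NF}.

\begin{lemma}\label{newton}
For $K\ge4$ there are $u,v\in\Z[t]$ of degree at most $2\log_2K$, with $u>0$ on $\R$, such that $\rho_K:=1-v/u$ satisfies
\[
\rho_K\ge1\text{ on }(-\infty,0],\qquad 0\le\rho_K\le1\text{ on }[0,\infty),\qquad \rho_K\le\tfrac12\text{ on }[1,K].
\]
They can be computed from $t$ and $1$ by $O(\log\log K)$ ring operations.
\end{lemma}

\begin{proof}
Put $c_j:=2^{2^j}$, and let $\ell\ge1$ be minimal with $c_\ell\ge K$. Then $2^\ell\le2\log_2K$. Start with $(u,v)=(t,1)$, and for $j=\ell,\ldots,1$ replace $(u,v)$ by
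\[
(u^2+c_jv^2,\ 2c_{j-1}uv).
\]
After each step $u>0$, $v$ has the sign of $t$, and $|v|\le u$, because $c_j=c_{j-1}^2$. The step replaces $z=u/v$ by $(z+c_j/z)/(2c_{j-1})$, and this map sends $[1,c_j]$ into $[1,c_{j-1}]$. At the end, therefore, $u/v\in[1,2]$ on $[1,K]$. The degrees are at most $2^\ell$.
\end{proof}

The next lemma is needed only for the upper bounds in Theorem~\ref{sharp} with $\kappa<s^3$. Let $s\ge3$, $0<\theta\le1$ and $0<\eta\le\theta/8$. A \emph{counter} is a rational function $R$, with denominator positive on $\R$, such that $R\ge0$ on $\R$ and
\begin{equation}\label{counter}
\begin{aligned}
R&\ge s&&\text{on }(-\infty,-\eta],\qquad& R&\ge1-\tfrac1{4s}&&\text{on }[-\eta,\theta/2],\\
R&\le1+\tfrac1{4s}&&\text{on }[0,1],& R&\le\tfrac1{4s}&&\text{on }[\theta,1].
\end{aligned}
\end{equation}
We write $T_m$ for the Chebyshev polynomial of degree $m$.

\begin{lemma}\label{counters}
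The following statements hold.
\begin{enumerate}[I.]
\item There is a polynomial counter of degree $O(\eta^{-1/2}\log s)$ with $R\ge s$ on $[2,\infty)$. There is also a polynomial $w$ of degree $O(\theta^{-1/2}\log s)$, positive on $\R$, with $w\ge1$ on $[-\eta,0]$ and $w\le2s^{-4}$ on $[\theta/2,2]$.
\item Let $\theta\le s^{-2}$, $\eta=\theta/8$ and $L:=\log s\cdot\log(2+s^{-2}\theta^{-1})$. Then there is a counter with denominator of degree $O(L)$ and numerator of degree $O(sL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $b(z):=\bigl(\sum_{j>l/2}\binom ljz^j(1-z)^{l-j}\bigr)^2$ is non-negative on $\R$ and at most $1$ on $[0,1]$. By Hoeffding's inequality, for some $l=O(\log s)$ we have $b\le s^{-4}$ on $[0,\frac13]$ and $b\ge1-s^{-4}$ on $[\frac23,1]$. Note that $s^{-4}\le\frac1{8s}$.

I. For $a\in\{\theta/2,\theta\}$ there is a polynomial $H_a$ of degree $O(\theta^{-1/2})$ that maps $[-\eta,2]$ into $[0,1]$, $[-\eta,a/2]$ into $[\frac23,1]$, and $[a,2]$ into $[0,\frac13]$. To see this, substitute $t=-\eta+(2+\eta)\sin^2(\varphi/2)$. The points $a/2$ and $a$ correspond to angles at distance at least $c\sqrt\theta$. Now approximate the even piecewise linear function of $\varphi$ that drops from $\frac56$ to $\frac16$ between these angles, with error $\frac16$, by Jackson's theorem.

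Choose $m=O(\eta^{-1/2}\log s)$ with $T_m(1+2\eta)^2\ge8s^2$. Then
\[
R:=b(H_\theta)+\frac{T_m(1-2t)^2}{8s},\qquad w:=b(H_{\theta/2})+s^{-4}
\]
have the required properties.

II. Let $W$ be the square of a Chebyshev polynomial of the interval $[s^{-2},1]$, normalized by $W(0)=1$. Then $W\ge1$ on $(-\infty,0]$ and $W\le1$ on $[0,1]$. With degree $O(s\log s)$ we get $W\le1/(8s^2)$ on $[s^{-2},1]$. Put $K:=1+s^{-2}\eta^{-1}$ and $r:=\lceil\log_4(8s^2)\rceil$, and let
\[
R(t):=b\Bigl(\frac{\theta^2}{\theta^2+2t^2}\Bigr)+s\,W(t)\,\rho_K(1+t/\eta)^{2r}.
\]
The second term is at least $s$ for $t\le-\eta$. It is at most $\frac1{8s}$ on $[0,s^{-2}]$ by Lemma~\ref{newton}, and on $[s^{-2},1]$ by the choice of $W$. The argument of $b$ lies in $[0,1]$, is at least $\frac23$ for $|t|\le\theta/2$, and is at most $\frac13$ for $t\ge\theta$. This gives \eqref{counter}, and the degrees are as stated.
\end{proof}

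We turn to the estimate behind our lower bounds. Say that $Q\in\R[y_1,\ldots,y_k]$ is \emph{$K$-separating} if $Q\ge0$ on $[1,K]^k$ and $Q<0$ on the rest of $([-K,-1]\cup[1,K])^k$.

\begin{proposition}\label{orthant}
If $k\ge2$ and $K\ge200$, then every $K$-separating polynomial has degree at least $c\,k\log k\cdot\log(1+\sqrt K/k)$.
\end{proposition}

For bounded $k$ this will follow from the next result \cite{Sh}. For large $k$ we give a direct proof, based on two lemmas in one variable.

\begin{theorem}[Sherstov]\label{sherstov}
Let $m$ be odd. Suppose that a polynomial on $\{-1,1\}^m\times\{-1,1\}^m$ is positive where both coordinate sums are positive, and negative elsewhere. Then its degree is at least $c\log m$.
\end{theorem}

For a compact interval $I$ of length $|I|>0$ and $z\in\R$, put
\[
\Gamma_I(z):=2\arsinh\sqrt{\dist(z,I)/|I|}.
\]

\begin{lemma}\label{cauchy}
Let $I_1,\ldots,I_m$ be such intervals, with repetitions allowed. Let $Y$ be their union and $\Gamma:=\sum_j\Gamma_{I_j}$. If $\deg f<m$ and $z\in\R\setminus Y$, then
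\[
|f(z)|e^{-\Gamma(z)}\le\frac1\pi\int_Y\frac{|f(y)|e^{-\Gamma(y)}}{|y-z|}\,dy .
\]
\end{lemma}

\begin{proof}
Let $\phi_I$ be the inverse Joukowski map from the complement of $I$ in the Riemann sphere onto the unit disc, with $\phi_I(\infty)=0$. Its modulus extends continuously to $\mathbb C$ and equals $e^{-\Gamma_I}$ on $\R$. The function $f\prod_j\phi_{I_j}$ is holomorphic off $Y$ and vanishes at infinity. Apply Cauchy's formula and shrink the contour to $Y$, which is then traversed twice.
\end{proof}

Fix integers $\beta,J\ge1$, and put
\[
a:=2^J,\qquad U:=\sum_{j=1}^J\Gamma_{[1,2^j]},\qquad d\mu(x):=x^{-1/2}e^{-\beta U(x)}\,dx\quad\text{on }[1,K].
\]
Since $\Gamma_{[1,b]}'(x)=((x-1)(x-b))^{-1/2}\ge1/x$ for $x>b$, we have
\begin{equation}\label{slope}
U(x)\ge U(tx)+J\log(1/t)\qquad\text{if }0<t\le1\text{ and }tx\ge a.
\end{equation}

\begin{lemma}\label{Lone}
Let $K\ge100a$ and $(N+1)\sqrt{a/K}\le\beta$. Then every polynomial $f$ of degree at most $N$ satisfies
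\begin{align}
\int_1^a|f(-x)|\,d\mu(x)&\le e^{28\beta}\int_1^K|f|\,d\mu,\label{L1}\\
\int_1^{4a}|f|\,d\mu&\le e^{232\beta}\int_1^a|f(-x)|\,d\mu(x)+\frac18\int_1^K|f|\,d\mu.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
For $x\ge1$ and $b\ge2$ we have $\Gamma_{[1,b]}(x)\le\Gamma_{[1,b]}(-x)\le4\sqrt{x/b}$. If $x\ge2b$, then also
\[
\Gamma_{[1,b]}(-x)-\Gamma_{[1,b]}(x)=2\log\frac{\sqrt{x+1}+\sqrt{x+b}}{\sqrt{x-1}+\sqrt{x-b}}\le\log\frac{x+b}{x-b}\le\frac{4b}x .
\]
Summing two geometric series over $b=2^j$, we get $0\le U(-x)-U(x)\le24$ for $x\ge1$.

Apply Lemma~\ref{cauchy} to $\beta$ copies of each $[1,2^j]$ and $N+1$ copies of $[1,K]$. Then $\Gamma=\beta U$ on $[1,K]$, and $\Gamma(-x)\le\beta U(x)+28\beta$ for $x\in[1,a]$. For these $x$,
\[
|f(-x)|e^{-\beta U(x)}\le\frac{e^{28\beta}}\pi\int_1^K\frac{|f(y)|e^{-\beta U(y)}}{x+y}\,dy .
\]
Multiply by $x^{-1/2}$ and integrate. Since $\int_0^\infty x^{-1/2}(x+y)^{-1}dx=\pi y^{-1/2}$, this gives \eqref{L1}.

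Next take $\beta$ copies of each $[-2^j,-1]$, a further $47\beta$ copies of $[-a,-1]$, and $N+1$ copies of $[50a,K]$. On $[1,4a]$ we have $\Gamma_{[-a,-1]}\le2\arsinh3<4$ and $\Gamma_{[50a,K]}\le20\sqrt{a/K}$. On $[50a,K]$ we have $\Gamma_{[-a,-1]}\ge2\arsinh\sqrt{50}>5$. Hence
\begin{align*}
\Gamma(x)&\le\beta U(x)+232\beta&&\text{for }x\in[1,4a],\\
\Gamma(-y)&\ge\beta U(y)&&\text{for }y\in[1,a],\\
\Gamma(y)&\ge\beta U(y)+235\beta&&\text{for }y\in[50a,K].
\end{align*}
For $x\le4a$ and $y\ge50a$ we have $1/(y-x)\le2/(x+y)$. Apply Lemma~\ref{cauchy} at $z=x$ and integrate as before. As $2e^{-3\beta}<\frac18$, this gives \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orthant}]
Let $Q$ be $K$-separating of degree $N$; clearly $N\ge1$. Set $y_3=\cdots=y_k=1$, and substitute for each of $y_1,y_2$ a sum of $m$ signs, where $m$ is the largest odd integer not exceeding $K$. After adding a small positive constant, Theorem~\ref{sherstov} gives $N\ge c\log K$. This proves the claim for bounded $k$. We may therefore assume that $k$ is so large that there is an integer $\beta\ge\max\{5,c\log k\}$ with $e^{260\beta}\le\sqrt k/8$.

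We claim that, for every $J\ge1$ with $100\cdot2^J\le K$,
\begin{equation}\label{dich}
N+1\ge\beta\min\bigl\{\sqrt{K/2^J},\ kJ/18\bigr\}.
\end{equation}
Assume $N+1\le\beta\sqrt{K/a}$, so that Lemma~\ref{Lone} applies. Let $Z:=\int Q\,d\mu^k>0$, and let $y\in[1,K]^k$ be random with distribution $Z^{-1}Q\,d\mu^k$. We show first that many coordinates of $y$ are large, and then that this forces $N$ to be large.

By \eqref{L1} and the Hahn--Banach theorem, there is a real measurable function $\xi$ with $|\xi|\le e^{28\beta}$ such that
\[
-\int_1^af(-x)\,d\mu(x)=\int_1^Kf\xi\,d\mu\qquad\text{whenever }\deg f\le N.
\]
Using this identity in two variables $y_i,y_j$ with $i\ne j$, we see that $Z\,\mathbb E[\xi(y_i)\xi(y_j)]$ is an integral of $Q$ over points with two negative coordinates. So it is negative, and
\[
\mathbb E\sum_i\xi(y_i)\le\Bigl(\mathbb E\bigl(\textstyle\sum_i\xi(y_i)\bigr)^2\Bigr)^{1/2}\le e^{28\beta}\sqrt k .
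\]
In the same way, $Z\,\mathbb E\,\xi(y_i)$ is the integral of $-Q=|Q|$ over the points whose $i$-th coordinate lies in $[-a,-1]$ and whose other coordinates lie in $[1,K]$. Thus \eqref{L2}, integrated over the other variables, gives
\[
\mathbb P(y_i\le4a)\le e^{232\beta}\,\mathbb E\,\xi(y_i)+\tfrac18 .
\]
The expected number of indices with $y_i\le4a$ is therefore at most $k/4$. With probability at least $\frac12$, at least $k/2$ coordinates exceed $4a$. So there is a set $I$ of at least $k/2$ indices such that $\Omega:=\{y\in[1,K]^k:y_i>4a\text{ for }i\in I\}$ has probability at least $2^{-k-1}$.

For $y\in\Omega$, let $y^{(t)}$ arise from $y$ by multiplying the coordinates in $I$ by $t$. For $t\in[\frac14,\frac12]$ this point lies in $[1,K]^k$. Lemma~\ref{cauchy}, with $N+1$ copies of $[\frac14,\frac12]$ and $z=1$, gives
\[
Q(y)\le e^{3(N+1)}\int_{1/4}^{1/2}Q(y^{(t)})\,dt .
\]
By \eqref{slope}, the substitution $x'=tx$ satisfies $d\mu(x)\le t^{\beta J-1/2}d\mu(x')$ for $x>4a$. Integrating over $\Omega$, we obtain
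\[
2^{-k-1}Z\le\tfrac14\,e^{3(N+1)}\,2^{-(\beta J-1/2)k/2}\,Z .
\]
Hence $3(N+1)\ge\frac{\log2}2k(\beta J-\frac52)\ge\frac{\log2}4k\beta J$, which proves \eqref{dich}.

Finally, put $\varrho:=\sqrt K/k$. If $\varrho<2$, then $J=1$ gives $N+1\ge\beta k\varrho/36$. If $\varrho\ge2$, take $J=\lfloor\log_2\varrho\rfloor$. Then $\sqrt{K/2^J}\ge k\sqrt\varrho$, and \eqref{dich} gives $N+1\ge\beta kJ/18$. In both cases the assertion follows.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Let $\sigma_j$ denote the $j$-th elementary symmetric function. We put $\sigma_0=1$, and $\sigma_j=0$ if $j$ exceeds the number of variables. Inequalities between vectors are meant coordinatewise, and $\mathbf 1:=(1,\ldots,1)$. For the following fact see \cite{Be} or \cite[Proposition~4.1]{A}.

\begin{proposition}[Bernig]\label{bernig}
For $y\in\R^s$ one has $y\ge0$ if and only if $\sigma_1(y),\ldots,\sigma_s(y)\ge0$. The same holds with strict inequalities.
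\end{proposition}

We show that the last $n$ of these conditions can be replaced by conditions of degree $k+1$. Put
\[
\pi_j(y):=y_{k+j}\,\sigma_k(y_1,\ldots,y_{k+j-1}),\qquad1\le j\le n=s-k.
\]

\begin{lemma}\label{chain}
Let $y\in\R^s$ and $\sigma_1(y),\ldots,\sigma_k(y)\ge0$. If all $\pi_j(y)\ge0$, then $y\ge0$. If $n\ge1$ and all $\pi_j(y)>0$, then $y>0$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $s\ge k$, with $k$ fixed. The case $s=k$ is Proposition~\ref{bernig}. Let $s>k$. Then $\sigma_{k+1}(y)=\sum_j\pi_j(y)\ge0$. Put $y':=(y_1,\ldots,y_{s-1})$, and abbreviate $\sigma_j:=\sigma_j(y)$ and $\sigma'_j:=\sigma_j(y')$.

We first recall why $\sigma'_1,\ldots,\sigma'_k\ge0$. From $\sigma_j=\sigma'_j+y_s\sigma'_{j-1}$ and Newton's inequality we get
\[
\sigma'_j\sigma_j-\sigma'_{j-1}\sigma_{j+1}=(\sigma'_j)^2-\sigma'_{j-1}\sigma'_{j+1}\ge0 .
\]
If $\sigma_1,\ldots,\sigma_{k+1}>0$, this gives $\sigma'_1>0,\ldots,\sigma'_k>0$ in turn. In general we apply this to $y+\eps\mathbf 1$, for which $\sigma_j(y+\eps\mathbf 1)=\sum_{i\le j}\binom{s-i}{j-i}\sigma_i\eps^{j-i}>0$ when $j\le k+1$, and let $\eps\downarrow0$.

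By induction, $y'\ge0$. If $\sigma'_k>0$, then $\pi_n(y)\ge0$ gives $y_s\ge0$. Otherwise $y'$ has exactly $j<k$ positive coordinates. Then $\sigma'_j>0$ and $y_s\sigma'_j=\sigma_{j+1}\ge0$, so again $y_s\ge0$.

The second claim follows because $\pi_1=y_1\cdots y_{k+1}$ and $y_{k+j}$ divides $\pi_j$.
\end{proof}

The monic multiple of the $n$-th derivative of $\prod_{i=1}^s(t-y_i)$ is
\[
\chi_y(t):=\sum_{j=0}^k(-1)^j\binom kj\binom sj^{-1}\sigma_j(y)\,t^{k-j}.
\]
By Rolle's theorem its roots $t_1(y),\ldots,t_k(y)$ are real and lie in $[\min_iy_i,\max_iy_i]$. Adding a constant to all $y_i$ adds the same constant to all roots. If all roots are positive, then $\sigma_1(y),\ldots,\sigma_k(y)>0$.

\begin{lemma}\label{roots}
If $y\ge0$ and at least $k$ coordinates of $y$ are at least $\alpha>0$, then $t_j(y)\ge\alpha/s^2$ for all $j$.
\end{lemma}

\begin{proof}
The roots are non-negative, and they are non-zero because $\sigma_k(y)>0$. Moreover,
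\[
k\sigma_k(y)=\sum_{|I|=k-1}\Bigl(\prod_{i\in I}y_i\Bigr)\sum_{i\notin I}y_i\ge\alpha\,\sigma_{k-1}(y).
\]
By Vieta's formulas, $\sum_j1/t_j(y)=(n+1)\sigma_{k-1}(y)/\sigma_k(y)\le(n+1)k/\alpha\le s^2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polynomial $q_0$ will force all roots of $\chi_y$ to be positive, and Lemma~\ref{chain} will do the rest. Put $y:=s^2p(x)/\delta$, $K:=s^2\kappa$ and $r:=\lceil\log_4(4k)\rceil$, and take $u,v$ from Lemma~\ref{newton}. With $t_j=t_j(y)$, define
\[
g_1:=\prod_{j=1}^k\Bigl(u(t_j)^{2r}+\bigl(u(t_j)-v(t_j)\bigr)^{2r}\Bigr),\qquad g_2:=\prod_{j=1}^ku(t_j)^{2r},
\]
and
\begin{equation}\label{formula}
q_0:=3g_2-2g_1,\qquad q_j:=\pi_j(y)\quad(1\le j\le n).
\end{equation}
Both $g_1$ and $g_2$ are symmetric integer polynomials in $t_1,\ldots,t_k$ of degree at most $2rk\cdot2\log_2K$. The $j$-th elementary symmetric function of the roots is a rational multiple of $\sigma_j(y)$, which has degree $j$. Hence $g_1,g_2\in\mathbb Q[y]$, with the same degree bound. Since $2r\le\log_2(16k)$, the degrees of the $q_j$ are as asserted.

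We have $g_2>0$ everywhere, and $g:=g_1/g_2=\prod_j(1+\rho_K(t_j)^{2r})$. For $x\in P$ all roots lie in $[1,K]$, by \eqref{cond} and Lemma~\ref{roots}. So Lemma~\ref{newton} gives
\begin{equation}\label{gbounds}
1\le g\le\bigl(1+\tfrac1{4k}\bigr)^k<\tfrac32\ \text{ on }P,\qquad g\ge2\ \text{ wherever some }t_j\le0 .
\end{equation}
Thus $q_0>0$ on $P$. The other $q_j$ are non-negative on $P$ and positive on $P_0$. Conversely, if $q_0(x)\ge0$, then all roots are positive, so $\sigma_1(y),\ldots,\sigma_k(y)>0$. Lemma~\ref{chain} now gives the two reverse inclusions in \eqref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Let $\lambda_*$ be the maximum over $P$ of the largest value $p_i(x)$. Let $\delta_*>0$ be the minimum over $P$ of the $(n+1)$-th smallest value. These numbers are the endpoints of the half-lines
\[
\{t:\exists x\in P\ \ p_i(x)\ge t\text{ for some }i\},\qquad
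\{t:\exists x\in P\ \ p_i(x)\le t\text{ for at least }n+1\text{ indices }i\}.
\]
By Proposition~\ref{QE}, $2^{-2^m}\le\delta_*\le\lambda_*\le2^{2^m}$ for an integer $m$ with $2^m\le\tau D^{O(d)}$ that depends only on $\tau$, $D$ and $d$. So \eqref{cond} holds with $\delta=2^{-2^m}$ and $\kappa=\delta^{-2}$. We use \eqref{formula} with these values, and Theorem~\ref{main} gives the degree bound.

The program computes $1/\delta$ by $m=O(d\log D+\log\tau)$ squarings. It then computes $y$, and by the usual recurrence all $\sigma_j(y_1,\ldots,y_i)$. This yields $q_1,\ldots,q_n$ and the $k\times k$ companion matrix $A$ of $\chi_y$. Running the recursion of Lemma~\ref{newton} on matrices gives $u(A)$ and $v(A)$ in $O(m+\log s)$ matrix operations. Finally,
\[
g_1=\det\bigl(u(A)^{2r}+(u(A)-v(A))^{2r}\bigr),\qquad g_2=\det\bigl(u(A)^{2r}\bigr),
\]
and determinants have division-free programs of polynomial length \cite{Ber}. The whole program can be written down in polynomial time.

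Now fix $d$. Then $2^m$ and $\log K$ are polynomially bounded. Each step of the recursion in Lemma~\ref{newton} at most doubles degrees and bit sizes, up to a polynomially bounded additive term, and there are at most $\log_2(2\log_2K)$ steps. So all intermediate polynomials have polynomially bounded degree and bit size, and they can be expanded in polynomial time. The number $n(p)$ is read off from the list of realizable sign conditions of $p$, which for fixed $d$ is computable in polynomial time \cite[Chapter~13]{BPR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Put $X:=X(p)$, $\sigma:=\sigma_{k+1}(p)$ and $O:=(\sigma_1(p),\ldots,\sigma_k(p))_{>0}$. Then $O$ is an open set containing $P$. On $P$ we have $\sigma\ge0$, with equality exactly on $X$. As in \cite{A}, we subtract from $\sigma$ a non-negative term that is small on $P$ and large outside $O$. Let $g=g_1/g_2$ be as above, with the parameters from the proof of Theorem~\ref{alg}. By \eqref{gbounds}, $g\ge2$ outside $O$. Below, $E$ stands for various integers of the form $(sD)^{\gamma(d)}$.

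All first-order formulas used in this proof have $O(d)$ variables. By Proposition~\ref{QE}, applied to the coordinate projections of $X$, we have $|X|\le E$. In the same way there is $1\le B\le2^{\tau E}$ that bounds the diameter of $P$ and $\max_P\sigma$, and such that every point outside $O$ has distance at least $1/B$ from $X$.

Next we need an effective \L ojasiewicz inequality: there are $1\le m\le E$ and $1\le B'\le2^{\tau E}$ with
\begin{equation}\label{loj}
\dist(x,X)^{2m}\le B'\sigma(x)\qquad(x\in P).
\end{equation}
We recall the standard argument. We may assume $P\ne X$. For small $z>0$ the function $\omega(z):=\min\{\sigma(x):x\in P,\ \dist(x,X)\ge z\}$ is positive and bounded. By Proposition~\ref{QE} it satisfies $F(z,\omega(z))=0$ for a non-zero polynomial $F$ of degree at most $E$. Dividing by a power of the second variable, we may assume $F(z,0)\not\equiv0$. As $|F(z,0)|=O(\omega(z))$, we get $z^E=O(\omega(z))$ for $z\downarrow0$. So \eqref{loj} holds with $m=E$ and some constant. The least such constant is at most $2^{\tau E}$, again by Proposition~\ref{QE}.

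It follows that the polynomial
\[
h(x):=\frac1{4B'}\prod_{z\in X}\bigl(\|x-z\|/B\bigr)^{2m}
\]
satisfies $h\le\sigma/4$ on $P$, and $h\ge a_0:=B^{-4m|X|}/(4B')$ outside $O$. Put $a_j:=2^ja_0$ and choose $L\le\tau E$ with $a_L\ge B$. Define
\[
V(t):=\frac{t^2}{a_L}+3\sum_{j=0}^L\frac{a_jt^2}{t^2+a_j^2}\ \ge0 .
\]
Then $V(t)\ge t$ for $t\ge a_0$: use the $j$-th summand on $[a_j,2a_j]$ and the first term on $[a_L,\infty)$. Also $V(t)\le13t$ on $[0,a_L]$, since $\sum_j\min\{a_j/t,t/a_j\}\le4$ for $t>0$. Let $f:=\sigma-h-(g-1)^5V(\sigma)$ and
\begin{equation}\label{formula2}
q_1:=f\cdot g_2^5\prod_{j=0}^L(\sigma^2+a_j^2),\qquad q_j:=\sigma_{k+j}(p)\quad(2\le j\le n).
\end{equation}
These are polynomials of degree at most $\tau E$, and $q_1$ has the sign of $f$.

On $P$ we have $f\ge(1-\frac14-\frac{13}{32})\sigma\ge\sigma/4$. So all $q_j$ are non-negative on $P$ and positive on $P_0$. Outside $O$ we have $f\le\sigma-a_0-V(\sigma)$, which is negative both for $\sigma<a_0$ and for $\sigma\ge a_0$. Finally, $f\le\sigma$ everywhere, because $g\ge1$. Hence, if all $q_j(x)\ge0$, then $x\in O$ and $\sigma_{k+1}(p(x)),\ldots,\sigma_s(p(x))\ge0$, so $x\in P$ by Proposition~\ref{bernig}. The same argument applies to strict inequalities.
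\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, lower bound]
We construct two bounded sets $S$ with non-empty interior, each given by $k+1$ polynomials. In both cases we put $P:=S\times[-1,1]^{n-1}$, describing each interval by one polynomial $1-t_j^2$. This gives $s$ polynomials in all. By Lemma~\ref{forced}(I), a representation of $P$ by $n+1$ (or $n$) polynomials yields a representation of $S$ by two polynomials (or one) of no larger degree.

\emph{First set.} Let $\nu:=\lfloor D/4\rfloor$ and $\theta:=2/\kappa$. Take variables $\xi_i,\xi_i',\xi_i''$ for $1\le i\le k$, and one more variable $t$. Put $y_i:=T_\nu(\xi_i)$ and
\[
F:=\sum_{i=1}^k\Bigl(\bigl(y_i^2-T_\nu(\xi_i')^2-\theta^2\bigr)^2+\bigl(y_i^2+T_\nu(\xi_i'')^2-1\bigr)^2\Bigr),\qquad G:=1-4\theta^{-4}F .
\]
Let $S:=(y_1,\ldots,y_k,G-t^2)_{\ge0}$. On $S$ we have $F\le\theta^4/4$. Hence $S$ is bounded, and $\theta/\sqrt2\le y_i\le\sqrt2$ on $S$. The other $n$ polynomials defining $P$ are at most $1$, and they have a common zero in $P$. So $n(p)=n$ and the system is $(n,\kappa)$-conditioned.

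Near a point with $F=0$ and all $y_i>0$, the graph of $\sqrt G$ lies in the boundary of $S$. By Lemma~\ref{forced}(II), one of the polynomials representing $S$ vanishes on $Y:=\{F=0,\ t=1\}$. But $Y$ contains points with $y_1<0$. So one polynomial cannot represent $S$, and $n$ polynomials cannot represent $P$. If there are two polynomials, then the other one, say $q$, is non-negative at a point of $Y$ if and only if all $y_i$ are positive there.

Now regard $y_1,\ldots,y_k$ as independent variables. Let $Q(y)$ be the sum of $q(\xi,\xi',\xi'',1)$ over all complex solutions, counted with multiplicity, of
\[
T_\nu(\xi_i)=y_i,\qquad T_\nu(\xi_i')^2=y_i^2-\theta^2,\qquad T_\nu(\xi_i'')^2=1-y_i^2\qquad(1\le i\le k).
\]
For each of these equations, the $j$-th power sum of the roots is a polynomial in $y_i$. It is $O(|y_i|^{j/\nu})$ at infinity, so it has degree at most $j/\nu$. Hence $Q$ is a real polynomial of degree at most $(\deg q)/\nu$.

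If $\theta\le|y_i|\le1$ for all $i$, then all solutions are real, since $T_\nu-z$ has only real roots for $z\in[-1,1]$. They are therefore points of $Y$. It follows that $Q(\theta y)$ is $(\kappa/2)$-separating. Proposition~\ref{orthant} gives
\[
\deg q\ge c\,Dk\log k\cdot\log(1+\sqrt\kappa/k).
\]

\emph{Second set.} Let $\nu:=\lfloor D/2\rfloor$ and $z:=(\xi_1^\nu,\ldots,\xi_k^\nu,t)$, and let $e_1,\ldots,e_k$ be the first $k$ unit vectors of $\R^{k+1}$. Put
\[
S:=\bigl(4-\|z\|^2,\ \|z-e_1\|^2-\tfrac14,\ \ldots,\ \|z-e_k\|^2-\tfrac14\bigr)_{\ge0}.
\]
On $S$ these polynomials are at most $9$, and at most one of them is less than $\frac14$. So $n(p)=n$ and the system defining $P$ is $(n,36)$-conditioned. Up to sign, each of the $k+1$ polynomials has the form $t^2-G$ and satisfies the hypothesis of Lemma~\ref{forced}(II). They are pairwise non-proportional, so their product divides the product of the non-zero polynomials representing $S$. If there are at most two of the latter, one has degree at least $\nu(k+1)\ge Dk/4$.

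The larger of the two lower bounds is at least $c\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, upper bounds]
If $\kappa\ge s^3$, then $\sqrt\kappa/k\ge\kappa^{1/6}$, and Theorem~\ref{main} gives $\Delta\le C\Lambda$. This is case~(a). If $\kappa<s^3$ and $n>s/2$, then Theorem~\ref{main} gives $\Delta\le CDk\log^2s\le Cn\Lambda$. So let $n\le s/2$, that is, $k\ge s/2$.

Here $q_0$ will count the small values among the $p_i$. Put $y:=p(x)/(\kappa\delta)$ and $\theta:=1/\kappa$. Let $R$ be a counter for some $\eta\le\theta/8$, with denominator $R_2$, and let
\[
q_0:=\Bigl(n+\tfrac12-\sum_{i=1}^sR(y_i)\Bigr)\prod_{i=1}^sR_2(y_i).
\]
By \eqref{cond} and \eqref{counter}, the sum is at most $n+\frac14$ on $P$, so $q_0>0$ there. Conversely, let $q_0(x)\ge0$. Then all $R(y_i)<s$, and so all $y_i>-\eta$. At most $n$ coordinates lie in $[-\eta,\theta/2]$, since $n+1$ of them would contribute at least $n+\frac34$ to the sum.

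Let $\psi$ be a rational function without real poles such that
\begin{itemize}
\item $\psi(t)$ has the sign of $t$, and $\psi\ge-1$ on $[-\eta,0]$;
\item $\psi(t)\ge s^2$ whenever $t\ge\theta/2$ and $R(t)<s$.
\end{itemize}
Put $z:=(\psi(y_1),\ldots,\psi(y_s))$. If $q_0(x)\ge0$, then Lemma~\ref{roots} shows that all roots of $\chi_{z+\mathbf 1}$ exceed $1$. So all roots of $\chi_z$ are positive, and $\sigma_1(z),\ldots,\sigma_k(z)>0$. By Lemma~\ref{chain} and Proposition~\ref{bernig}, we obtain \eqref{rep} either with $q_j=\pi_j(z)$ or with $q_j=\sigma_{k+j}(z)$, after clearing positive denominators. It remains to choose $R$ and $\psi$.

\emph{The range $\kappa\ge s^2$.} Take $\eta=\theta/8$ and $R$ from Lemma~\ref{counters}(II). Let $\psi=(t/\eta)^M$, where $M=O(\log s)$ is odd and $4^M\ge s^2$, and let $q_j=\pi_j(z)$. All degrees are $O(Ds\log s\cdot\log(2+\kappa/s^2))=O(\Lambda)$. This is case~(b).

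\emph{The range $\kappa\le s^2$.} Here $\Lambda$ has the order of $D(s+\sqrt\kappa\log s)$. Take $\eta=\theta/8$, take $R$ and $w$ from Lemma~\ref{counters}(I), and let $\psi=t/(\eta w(t))$. The polynomials $q_j=\sigma_{k+j}(z)\prod_iw(y_i)$ have degree at most $D(s+n\deg w)$. So all degrees are $O(n\Lambda)$.

\emph{The range $\kappa\le s^{2-\eps}$.} Fix an odd $M\ge4/\eps$. Take $\eta=\theta s^{-2/M}/8$, $R$ from Lemma~\ref{counters}(I), $\psi=(t/\eta)^M$ and $q_j=\pi_j(z)$. Then $\deg q_0=O(Ds^{1-\eps/4}\log s)$ and $\deg q_j\le DM(k+1)$ for $j\ge1$. This is case~(c).
\end{proof}

\begin{remark}\label{three}
The dependence on the coefficients appears already in $\R^3$. For $0<\theta\le1/200$ let
\[
G:=x_1^2x_2^2(3-x_1^2-x_2^2)-\theta^4,\qquad S_\theta:=\bigl(x_1,\ x_2,\ \theta^{-4}(G-x_3^2)\bigr)_{\ge0}.
\]
This set is bounded, and $n(p)=1$. Suppose that two polynomials represent it. By Lemma~\ref{forced}(II), one of them is divisible by $x_3^2-G$; call the other one $q$. Then $Q:=q(x_1,x_2,\sqrt G)+q(x_1,x_2,-\sqrt G)$ is a polynomial of degree at most $3\deg q$. Since $G\ge0$ for $\theta\le|x_1|,|x_2|\le1$, the polynomial $Q(\theta y)$ is $(1/\theta)$-separating. Hence $\deg q\ge c\log(1/\theta)$. This has three consequences.

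First, for $\theta=2^{-\tau}$ the input has bit size $O(\tau)$, so the linear dependence on $\tau$ in Theorem~\ref{alg} is optimal. The same holds for Theorem~\ref{finite}: after adding the redundant polynomial $(x_1-1)^2+(x_2-1)^2$ we have $n(p)=2$ and $|X(p)|=2$.

Second, the construction in \cite[Lemma~3.4 and Section~4]{A} has exponential degree on this input. It uses an exponent $2l$ with $(1+\eps/\lambda)^{2l}\ge3$. Here $\lambda\ge p_3(1,1,0)=2^{4\tau}-1$. Also $\eps<1$, because the $\eps$-relaxation of the inequalities must exclude the origin, where $\sigma_1(p)=-1$. Thus $2l\ge2^{4\tau}-1$.

Third, for each $N$ there is a rational $\theta_N>0$ such that no $S_\theta$ with $0<\theta<\theta_N$ is represented by two polynomials of degree at most $N$. This is a first-order statement, so it holds in every real closed field. For infinitesimal $\theta$, therefore, two polynomials do not suffice at all. So Theorem~\ref{old} fails over every non-Archimedean real closed field.
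\end{remark}

\begin{remark}\label{expd}
Add variables $z_1,\ldots,z_m$, replace $\theta$ by $z_m$ in $G$, and consider
\[
P:=\Bigl(x_1,\ x_2,\ G-x_3^2,\ -(2^\tau z_1-1)^2-\sum_{i<m}(z_{i+1}-z_i^2)^2\Bigr)_{\ge0}.
\]
Then $d=m+3$, $s=4$, $D=6$ and $n(p)=2$. Moreover, $P=S_\theta\times\{z^*\}$ for a single point $z^*$, with $\theta=2^{-\tau2^{m-1}}$. Since $P$ has empty interior, the product of the non-zero representing polynomials vanishes on $P$. So one of them vanishes on all of $\R^3\times\{z^*\}$. If there are three polynomials, the other two represent $S_\theta$, and by Remark~\ref{three} one of them has degree at least $c\,\tau2^d$ (for $\tau\ge8$). The degrees in Theorem~\ref{alg} must therefore grow exponentially with $d$, although the straight-line programs have polynomial length.
\end{remark}

\end{document}
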